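\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\title{Residual finiteness growth of $\SL_k(\OO_L)$\\ via Cauchy's determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bou-Rabee proved that, for every number field $L$, the residual finiteness growth of $\SL_k(\OO_L)$ is at most $n^{k^2-1}$, and is at least $n$ when $k\ge3$. We give a short self-contained proof. For the upper bound, a single Cauchy determinant replaces the prime number theorem and the Chebotarev density theorem, and no prime or prime ideal occurs. One further commutator calculation gives the sharp lower bound $n^{k^2-1}$ of Bou-Rabee and Kaletha without the congruence subgroup property.
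\end{abstract}

\section{Introduction}

Let $L$ be a number field of degree $d$ with ring of integers $\OO$. Let $G=\SL_k(\OO)$, and fix a finite symmetric generating set $S$ of $G$, with word length $\|\cdot\|$. For $g\neq1$, let $D(g)$ be the least order of a finite quotient of $G$ in which $g$ is nontrivial. The \emph{residual finiteness growth} of $G$ is
\[
F(n)=\max\{D(g): g\ne1,\ \|g\|\le n\},\qquad n=1,2,\dots
\]
The following is the first main result of \cite{B} (Theorem 0.1 there). The constants $C,c>0$ depend only on $L$, $k$ and $S$.

\begin{theorem}[Bou-Rabee]\label{main}
If $k\ge2$, then $F(n)\le Cn^{k^2-1}$. If $k\ge3$, then $F(n)\ge cn$.
\end{theorem}

The difficulty in the upper bound is to make the exponent independent of $L$. Reduction modulo rational integers gives only the exponent $d(k^2-1)$. The lower bound was later made sharp in \cite{BK}.

\begin{theorem}[Bou-Rabee--Kaletha]\label{sharp}
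If $k\ge3$, then $F(n)\ge cn^{k^2-1}$.
\end{theorem}

\paragraph{Previous proofs.}
The upper bound in \cite{B} reduces modulo a small split prime, found with the prime number theorem and the Chebotarev density theorem. The lower bound there uses the Lubotzky--Mozes--Raghunathan theorem \cite{LMR}, the congruence subgroup property, and an estimate for the index of a congruence subgroup in terms of its level. Bou-Rabee and Kaletha \cite{BK} treat all $S$-arithmetic subgroups of higher rank Chevalley groups, using these tools and Moy--Prasad filtrations. Franz \cite{F} extends the upper bound to all finitely generated linear groups in characteristic zero by a higher-dimensional Chebotarev theorem. His lower bounds also use the congruence subgroup property.

A lighter proof of Theorem~\ref{main} can be assembled from the literature. In the upper bound, Chebotarev's theorem can be replaced by a Chebyshev-type lower bound for the number of prime ideals. The usual elementary proof of that bound (see, for example, \cite{Bu}) still needs unique factorization of ideals and an asymptotic count of ideals of bounded norm. The linear lower bound follows from results on solvable groups \cite{Pe,DM}, applied to a subgroup $\Z^2\rtimes\Z$.

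\paragraph{What is new.}
The theorems are known. The contribution is the proof, and specifically two steps that I have not found elsewhere.
\begin{enumerate}
\item For the upper bound we reduce modulo an element $b\in\OO$ that need not be prime. One determinant shows that a suitable $b$ lies in an explicit box (Lemma~\ref{nondiv}). The argument does not factor ideals, count ideals, or use any estimate for primes.
\item For Theorem~\ref{sharp} we observe that the congruence subgroup property is unnecessary. That property says that a normal subgroup of finite index is large. A lower bound on the index needs only that the subgroup is small, and this takes one commutator (Lemma~\ref{scalar}).
\end{enumerate}

The idea of bounding a common multiple from below by constructing a small nonzero integer is due to Gelfond and Schnirelman. Over $\mathbb Q$, Nair \cite{N} and Chudnovsky developed it using determinants; see \cite{M,Pr}. Lemma~\ref{nondiv} carries this idea to number fields. Lemmas~\ref{words}--\ref{scalar} are known, and are credited and proved below.

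Sections~\ref{up} and~\ref{low} contain the whole proof of Theorem~\ref{main}. Section~\ref{extra} is needed only for Theorem~\ref{sharp}. Finite generation of $G$ is needed only to define $F$. We use two facts from algebraic number theory: $\OO$ has a $\Z$-basis of $d$ elements, and
\begin{equation}\label{norm}
|\OO/b\OO|=\prod_\sigma|\sigma(b)|\qquad(0\ne b\in\OO).
\end{equation}
Throughout, $\sigma$ runs over the $d$ embeddings $L\to\mathbb C$.

\section{The upper bound}\label{up}

Recall Cauchy's identity, valid over any field when all $\alpha_i+\beta_j\neq0$:
\begin{equation}\label{cauchy}
\det\left(\frac1{\alpha_i+\beta_j}\right)_{i,j=1}^m
=\frac{\prod_{i<j}(\alpha_i-\alpha_j)(\beta_i-\beta_j)}{\prod_{i,j}(\alpha_i+\beta_j)}.
\end{equation}
To prove it, use the first row to clear the rest of the first column. For $i,j\ge2$ this multiplies the $(i,j)$ entry by
$\frac{\alpha_1-\alpha_i}{\alpha_i+\beta_1}\cdot\frac{\beta_1-\beta_j}{\alpha_1+\beta_j}$.
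Take these factors out of the rows and columns, and induct on $m$.

\begin{lemma}\label{nondiv}
There is a constant $C_L$ with the following property. Let $n\ge1$, and let $0\ne a\in\OO$ satisfy $|\sigma(a)|\le2^n$ for all $\sigma$. Then there is a nonzero $b\in\OO$ with $a\notin b\OO$ and $|\OO/b\OO|\le C_Ln$.
\end{lemma}

\begin{proof}
Fix a $\Z$-basis $\omega_1,\dots,\omega_d$ of $\OO$ and an integer $B\ge\max_\sigma\sum_i|\sigma(\omega_i)|$. Put $t=\lceil n^{1/d}\rceil$ and $m=t^d$, so that $n\le m\le2^dn$. Let $x_1,\dots,x_m$ be the elements of $\OO$ whose coordinates all lie in $\{0,\dots,t-1\}$, and put
\[
b_{ij}=3Bt+x_i-x_j .
\]
For every $\sigma$,
\begin{equation}\label{box}
|\sigma(x_i-x_j)|\le Bt,\qquad 2Bt\le|\sigma(b_{ij})|\le4Bt .
\end{equation}
So $b_{ij}\ne0$, and $|\OO/b_{ij}\OO|\le(4Bt)^d\le(8B)^dn$ by \eqref{norm}. It remains to show that some $b_{ij}$ does not divide $a$.

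If they all do, then $\Delta=\det(a/b_{ij})$ lies in $\OO$. By \eqref{cauchy} with $\alpha_i=3Bt+x_i$ and $\beta_j=-x_j$,
\[
\Delta=\Bigl(\frac a{3Bt}\Bigr)^{m}\prod_{i\ne j}\frac{x_i-x_j}{b_{ij}}\ne0 .
\]
By \eqref{box}, every $\sigma$ satisfies
\[
|\sigma(\Delta)|\le(2^m/3)^m\,2^{-m(m-1)}=(2/3)^m<1 .
\]
Then \eqref{norm} gives $|\OO/\Delta\OO|<1$, which is absurd.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Choose an integer $K\ge1$ such that all the matrices $\sigma(s)$, $s\in S$, have operator norm at most $2^K$. Let $g\ne1$ have length at most $n$, and let $a$ be a nonzero entry of $g-I$. Then $|\sigma(a)|\le2^{Kn}+1\le2^{(K+1)n}$ for all $\sigma$. Lemma~\ref{nondiv} gives a ring $R=\OO/b\OO$ with $|R|\le C_L(K+1)n$ in which $a\ne0$. Thus $g$ has nontrivial image in $\SL_k(R)$.

Fix the first $k-1$ rows of a $k\times k$ matrix over $R$. The determinant is then an $R$-linear map $R^k\to R$ of the last row. If it takes the value $1$, it is onto, and so takes that value exactly $|R|^{k-1}$ times. Hence
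\[
D(g)\le|\SL_k(R)|\le|R|^{k(k-1)}|R|^{k-1}\le\bigl(C_L(K+1)n\bigr)^{k^2-1}.\qedhere
\]
\end{proof}

\section{The lower bound}\label{low}

From now on $k\ge3$. Let $E_{ij}$ denote the matrix units, and put
\[
u=I+E_{13},\qquad A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad h=\diag(A,I_{k-2}),\qquad M_m=\lcm(1,\dots,m).
\]
As in \cite{B}, the element that is hard to detect is $u^{M_m}$. Two lemmas show that it is short. The first is a special case of \cite{LMR}, and our proof is a variant of Riley's Fibonacci argument \cite{R}. The second is Chebyshev's classical estimate.

\begin{lemma}\label{words}
If $N,\ell$ are positive integers with $N\le2^\ell$, then $u^N$ is a word of length at most $8\ell+4$ in $u^{\pm1}$ and $h^{\pm1}$.
\end{lemma}

\begin{proof}
Let $\tau_j$ be the trace of $A^j$. Since $\det A=1$, we have $A^j+A^{-j}=\tau_jI$. Also $\tau_0=2$, $\tau_1=3$ and $\tau_{j+1}=3\tau_j-\tau_{j-1}$, so $2\tau_j\le\tau_{j+1}\le3\tau_j$ for $j\ge1$. In particular $N<\tau_{\ell+1}$. Successive division with remainder by $\tau_\ell,\dots,\tau_1$ gives $N=\varepsilon_0+\sum_{j=1}^\ell\varepsilon_j\tau_j$ with all $\varepsilon_j\in\{0,1,2\}$. That is,
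\[
NI=\sum_{j=-\ell}^{\ell}\varepsilon_{|j|}A^j .
\]
The matrices $I+v_1E_{13}+v_2E_{23}$ with $v\in\Z^2$ form a copy of $\Z^2$ containing $u$, and conjugation by $h$ acts on it as $v\mapsto Av$. Therefore
\[
u^N=\prod_{j=-\ell}^{\ell}h^ju^{\varepsilon_{|j|}}h^{-j}
=h^{-\ell}\Bigl(\prod_{j=-\ell}^{\ell}\bigl(u^{\varepsilon_{|j|}}h\bigr)\Bigr)h^{-\ell-1},
\]
with the products taken in increasing order of $j$. This word has length at most $\ell+3(2\ell+1)+\ell+1$.
\end{proof}

\begin{lemma}\label{cheb}
If $m$ is a power of $2$, then $M_m\le4^m$.
\end{lemma}

\begin{proof}
The interval $(m,2m]$ contains at most one power of each prime $p$, and $M_{2m}/M_m$ is the product of the primes that have a power there. Each such $p$ divides $\binom{2m}m$. Indeed, its exponent in $\binom{2m}{m}$ is $\sum_{i\ge1}(\lfloor2m/p^i\rfloor-2\lfloor m/p^i\rfloor)$, a sum of nonnegative terms of which at least one equals $1$. So $M_{2m}\le\binom{2m}mM_m\le4^mM_m$. Now induct from $M_1=1$.
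\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
By Lemmas~\ref{words} and~\ref{cheb} with $\ell=2m$, there is a constant $C_1\ge1$ such that $\|u^{M_m}\|\le C_1m$ whenever $m$ is a power of $2$. Given $n\ge C_1$, choose such an $m$ with $C_1m\le n<2C_1m$. Since $u^{M_m}\ne1$,
\begin{equation}\label{witness}
F(n)\ge D(u^{M_m}),\qquad m>\frac n{2C_1}.
\end{equation}
In a group of order at most $m$, the order of every element divides $M_m$. Hence $D(u^{M_m})>m$, and $F(n)>n/(2C_1)$. This last inequality is trivial for $n<C_1$.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\section{The sharp lower bound}\label{extra}

The same elements $u^{M_m}$ prove Theorem~\ref{sharp}. Put $\Gamma=\SL_k(\Z)$, with $k\ge3$. The next lemma goes back to Brenner \cite{Br}. For short commutator proofs of such statements over general commutative rings, see Preusser \cite{P}.

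\begin{lemma}\label{scalar}
Let $H$ be a normal subgroup of finite index in $\Gamma$, and let $r$ be the order of $u$ in $\Gamma/H$. Then every $g\in H$ is congruent to a scalar matrix modulo $r$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_k$ be the standard column vectors. Fix $i\ne j$, and let $w$ be the row vector $e_i^{\mathsf T}$. Since $k\ge3$, there is a primitive vector $v\in\Z^k$ with $wv=wgv=0$. Put
\[
x=I+vwg,\qquad y=I+e_jw .
\]
Both are unipotent, so both lie in $\Gamma$. The matrix $gxg^{-1}=I+gvw$ commutes with $y$, because $wgv=we_j=0$. As $g\in H$, it follows that $x$ and $y$ commute modulo $H$. Using $xe_j=e_j+g_{ij}v$ and $wx^{-1}=w$, we find that $H$ contains
\[
xyx^{-1}y^{-1}=\bigl(I+(e_j+g_{ij}v)w\bigr)(I-e_jw)=I+g_{ij}vw=(I+vw)^{g_{ij}} .
\]

Now $I+vw$ is conjugate to $u$ in $\Gamma$. To see this, extend $v$ to a $\Z$-basis of $\ker w$, with $v$ first, and insert $e_i$ in third position. After changing the sign of the second vector if necessary, these vectors are the columns of some $P\in\Gamma$. Then $Pe_1=v$ and $wP=e_3^{\mathsf T}$, so $PuP^{-1}=I+vw$.

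Hence $u^{g_{ij}}\in H$, that is, $r\mid g_{ij}$. So every element of $H$ is diagonal modulo $r$. Apply this to $(I+E_{ij})g(I-E_{ij})\in H$, whose $(i,j)$ entry is congruent to $g_{jj}-g_{ii}$. We get $g_{ii}\equiv g_{jj}\pmod r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $Q$ be a finite quotient of $G$ in which $u^{M_m}$ is nontrivial. Let $H$ be the kernel of $\Gamma\to Q$, and let $r$ be the order of $u$ in $Q$. Since $r\nmid M_m$, some prime power $q=p^e>m$ divides $r$.

The reduction map $\Gamma\to\SL_k(\Z/q)$ is onto, because Gaussian elimination over the local ring $\Z/q$ shows that elementary matrices generate $\SL_k(\Z/q)$. A matrix over $\Z/q$ is invertible exactly when it is invertible modulo $p$, so there are $q^{k^2}\prod_{i=1}^k(1-p^{-i})$ invertible matrices. Dividing by the number $q(1-p^{-1})$ of possible determinants gives
\[
|\SL_k(\Z/q)|=q^{k^2-1}\prod_{i=2}^k(1-p^{-i})\ge q^{k^2-1}\Bigl(1-\sum_{i\ge2}2^{-i}\Bigr)=\frac{q^{k^2-1}}2 .
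\]
By Lemma~\ref{scalar}, the image $\overline H$ of $H$ in this group consists of matrices $\lambda I$ with $\lambda^k=1$. There are at most $2k$ of these, since $(\Z/q)^\times$ has a cyclic subgroup of index at most $2$. Therefore
\[
|Q|\ge[\Gamma:H]\ge[\SL_k(\Z/q):\overline H]\ge\frac{m^{k^2-1}}{4k}.
\]
By \eqref{witness}, $F(n)\ge\frac1{4k}\bigl(\frac n{2C_1}\bigr)^{k^2-1}$ for $n\ge C_1$. This inequality is trivial for $n<C_1$.
\end{proof}

\end{document}
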